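\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\ff{\mathit{ff}}
\def\ffi{\mathit{fi}}
\def\bi{\mathit{bi}}
\def\lb{\mathit{lb}}
\def\rb{\mathit{rb}}
\def\ecup{\mathbin{\overline{\cup}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Resolvents of cone pseudodifferential operators via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gil and Loya on the kernel and the trace asymptotics of the resolvent of a parameter-elliptic cone pseudodifferential operator. The resolvent is obtained from one symbolic parametrix and an a priori estimate, and its expansions follow from commutators with the dilation vector field. We also correct the index family and the range of weights in the original statements.
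\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the resolvent of a cone pseudodifferential operator $A\in x^{-\mu}\Psi_b^\mu(M)$, $\mu>0$, on a compact manifold with boundary. Gil and Loya \cite{GL} showed that if $A-\lambda$ is parameter-elliptic on a sector, then the resolvent exists for large $\lambda$ and its kernel has expansions on a blown-up space (their Theorem 4.11), and that $\Tr B(A-\lambda)^{-N}$ has a complete asymptotic expansion (their Theorem 5.4). We prove both results, as Theorems \ref{thm:res} and \ref{thm:trace}, using only the $b$-calculus without parameter.

For differential operators the subject goes back to Cheeger \cite{Ch}, Br\"uning and Seeley \cite{BS}, and Lesch \cite{Le}. Gil \cite{Gi} introduced the ellipticity condition used here, and Loya \cite{Lo} described the kernel of the resolvent. General closed extensions were treated by Gil, Krainer, and Mendoza \cite{GKM}. Hintz \cite{Hi1} later streamlined Loya's construction, again for differential operators.

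The constructions in \cite{Lo,GL,Hi1} build the resolvent inside a parameter-dependent calculus. They need composition theorems with index sets, and they need the structure of the inverse of the model operator on the infinite cone. For pseudodifferential $A$, the proof in \cite{GL} requires two further calculi with bounds, and refers to the arguments of \cite{Lo} for the model inverse. The trace is then expanded with the pushforward theorem.

None of these tools appears below, for three reasons. First, we substitute $\zeta=\lambda x'^\mu$ into a family of $b$-operators, where $x'$ belongs to the \emph{right} variable of the kernel. This substitution commutes with operators acting on the left, so the symbolic parametrix only involves compositions with a fixed operator. Second, the model operator enters only through a norm estimate. Third, an expansion at a boundary face follows once polynomials in the radial vector field improve the decay there. These vector fields act as derivations, so we can apply them to the exact inverse $K=L^{-1}$ by the rule $\delta K=-K(\delta L)K$.

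Several ingredients are borrowed. The description of expansions by radial vector fields belongs to Melrose's theory of conormal distributions \cite{Me1,Me2}. Commutators are used to study inverses by Beals \cite{Be} and to continue zeta functions by Higson \cite{Hig}. The symbols are those of \cite{GL}, described in the manner of Grubb and Seeley \cite{GS}; see also Seiler \cite{Se}. A symbolic estimate is combined with a model inverse in, for instance, \cite{Hi2}. A version of the first identity in \eqref{three} occurs in \cite{GL}.

Three details of the statements in \cite{GL} have to be changed. The index set at the front face must contain $0$. For $\mu\notin\N$ the index sets must allow shifts by $\mu$. Finally, the trace can be infinite if $B$ is too singular at the boundary. Remarks \ref{rem:index} and \ref{rem:beta} give the reasons. With these corrections both theorems are proved in full. We do not revisit the applications to heat traces, zeta functions, and the index.

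Section \ref{s2} collects the background, and Section \ref{s3} introduces the families of operators we use. The resolvent is treated in Section \ref{s4} and its trace in Section \ref{s5}.

\section{Asymptotics and $b$-operators}\label{s2}

Let $M$ be a compact $n$-manifold with boundary $Y$ and boundary defining function $x\le1$, and put $Y^\wedge=\overline{\R}_+\times Y$. Fix a collar, a cutoff $\chi(x)$ supported in it and equal to $1$ near $x=0$, and a $b$-vector field $V$ equal to $x\partial_x$ in the collar. Kernels $W(q,q')$ and transposes refer to a $b$-density equal to $\frac{dx}{x}dy$ in the collar. Another choice multiplies kernels by a smooth function and affects no statement. Primes on $x$, $V$, and the weights below refer to the right variable. The faces of the double space $M^2_b$ are $\lb$, $\rb$, and $\ff$.

\subsection*{Asymptotic expansions}
A function on a manifold with corners is \emph{conormal} if all its $b$-derivatives satisfy one fixed power bound. It has an expansion at the face $\rho=0$ with index set $E\subset\C\times\N_0$ if, for every $c$, it is a finite sum of terms $\rho^z(\log\rho)^ku_{zk}$, $(z,k)\in E$, plus $O(\rho^c)$. Here coefficients and remainders are conormal, with weights at the other faces independent of $c$. Subsets of $\C$ are regarded as index sets without logarithms. Put
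\[ \Pi^E_c(t)=\prod_{(z,k)\in E,\ \Re z\le c}(t-z). \]
The extended union $E\ecup F$ is characterized by $\Pi_c^{E\ecup F}=\Pi_c^E\,\Pi_c^F$.

\begin{lemma}\label{lem:ode}
Let $u$ be conormal. Suppose that for every $c$ there is a $c'$ such that $\Pi^E_{c'}(\rho\partial_\rho)u=O(\rho^c)$ with all $b$-derivatives. Then $u$ has an expansion at $\rho=0$ with index set $E$.
\end{lemma}
\begin{proof}
We invert one factor at a time. If $(\rho\partial_\rho-z)v=f$, then
\[ v=\rho^z\Big(v|_{\rho=1}-\int_\rho^1t^{-z}f\,\frac{dt}t\Big). \]
Suppose $f$ is a finite sum of terms $\rho^{z'}(\log\rho)^k$ plus $O(\rho^c)$. Integrate the terms explicitly, and for the remainder write $\int_\rho^1=\int_0^1-\int_0^\rho$ if $\Re z<c$. Then $v$ is such a sum plus $O(\rho^{c-\eps})$, with at most one more term of exponent $z$.
\end{proof}

If the hypothesis holds at two faces, the product of the two polynomials gives the bound $O(\rho_1^{c/2}\rho_2^{c/2})$. Hence the two expansions hold jointly.

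\begin{lemma}\label{lem:sum}
$\Pi^{E+F}_{2c}(s+t)$ lies in the ideal of $\C[s,t]$ generated by $\Pi^E_c(s)$ and $\Pi^F_c(t)$.
\end{lemma}
\begin{proof}
The quotient is a product of rings $\C[s,t]/((s-z)^{j+1},(t-z')^{k+1})$ with $(z,j)\in E$ and $(z',k)\in F$. In such a ring $(s+t-z-z')^{j+k+1}=0$.
\end{proof}

\subsection*{Pseudodifferential operators}
Let $\Psi_b^m$ be the small $b$-calculus with classical symbols, and let $\Psi^m$ be the Fr\'echet space defined in the same way with symbols in $S^m_{1,0}$. We use the following standard facts; see \cite[Chapters 4--6]{Me2} and \cite[\S18.1]{Ho}.

\begin{enumerate}[(B1)]
\item Both calculi are closed under composition, transposition, and conjugation by powers of $x$. The last operation preserves principal symbols. The usual symbol expansions for these operations, for coordinate changes, and for the reduction of amplitudes hold with remainders that depend continuously on the data.
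\item An operator in $\Psi^m$ is bounded $H_b^s\to H_b^{s-m}$. Its norm is controlled by finitely many seminorms involving only $b$-derivatives. (In the variable $\log x$ this is the Euclidean estimate near the diagonal and Schur's test away from it.)
\item For $C\in\Psi_b^m$, Taylor expansion at $\ff$ gives $C=\sum_{j<J}x^j\chi C_j\chi+x^JC'$, with $C'\in\Psi_b^m$ and $C_j$ dilation invariant on $Y^\wedge$. In particular $[V,C]\in x\Psi_b^m$. We write $C_\wedge=C_0$.
\item Let $P\in\Psi^\mu_b$ be elliptic, and define $\hat P(z)$ by $P_\wedge(x^zu)=x^z\hat P(z)u$ for $u\in C^\infty(Y)$. Then $\hat P(z)^{-1}$ is meromorphic. In each vertical strip it has finitely many poles, and away from them it is polynomially bounded on each $H^s(Y)$. If $P:H_b^\mu\to L^2_b$ is Fredholm, no pole lies on $\Re z=0$.
\item For $\eps>0$, the inclusion $x^\eps H_b^{s'}\subset H_b^s$ is compact if $s'>s$ and of trace class if $s'>s+n$.
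\end{enumerate}

\section{Parameter-dependent families}\label{s3}

Fix $\mu>0$ and a closed sector $\Lambda$ with vertex $0$ and nonempty interior. For large $\lambda\in\Lambda$ write
\[ \lambda=h^{-\mu}e^{i\theta},\qquad X=x/h,\qquad w=1+X. \]
The symbol $\lesssim$ denotes an inequality up to a constant independent of $\lambda$.

\subsection*{Symbol spaces}
We write $\nabla^l$ for any real derivative of order $l$, and $\partial_\zeta$ for the complex derivative.

\begin{definition}
A smooth family $T:\Lambda\to\Psi^m$ has \emph{type} $(m,k)$, $k\in\N_0$, if for every $l$
\begin{equation}\label{type}
\begin{aligned}
&\nabla_\zeta^lT(\zeta)&&\text{is bounded in }\Psi^{m-l\mu},\\
&\nabla_\tau^l\big(\tau^{-k}T(1/\tau)\big)&&\text{is bounded in }\Psi^{m+(k+l)\mu}\text{ for }|\tau|\le1.
\end{aligned}
\end{equation}
It belongs to $\cP^{m,k}$ if, in addition, its local symbols have expansions $\sum_j a_{m-j}$, cut off near $\xi=0$, whose $J$th remainders have type $(m-J,k)$. Here $a_{m-j}$ is smooth for $\xi\ne0$, $a_{m-j}(t\xi,t^\mu\zeta)=t^{m-j}a_{m-j}(\xi,\zeta)$, and $\tau^{-k}a_{m-j}(\xi,1/\tau)$ is smooth at $\tau=0$.
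\end{definition}

For a local symbol, the first line of \eqref{type} is the stronger condition where $|\zeta|\le\langle\xi\rangle^\mu$, and the second is the stronger one elsewhere. Read in these two regions, they are the estimates defining $S_{r,c\ell}^{m,-k\mu,\mu}$ in \cite{GL}. They show that $|\zeta|\partial_{|\zeta|}$ and $\partial_{\arg\zeta}$ preserve $\cP^{m,k}$, and that
\[ \cP^{m,1}\subset\cP^{m,0},\qquad \zeta\cP^{m,1}\subset\cP^{m+\mu,0},\qquad \partial_\zeta\cP^{m,k}\subset\cP^{m-\mu,k+1}. \]

Since \eqref{type} only asks that certain sets be bounded in the calculus without parameter, (B1) applies to it directly. Thus $\cP^{m,k}$ is invariant under coordinate changes and conjugation by powers of $x$, and $\Psi_b^{m'}\cP^{m,k}\subset\cP^{m+m',k}$, with the usual rule for principal symbols. Asymptotic sums are formed with the usual cutoffs in $\xi$.

\subsection*{Substitution of the parameter}
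For $T\in\cP^{m,k}$ let $T^\flat(\lambda)$ have the kernel $T(\lambda x'^\mu)(q,q')$. For fixed $q'$ the argument of $T$ is a constant. Hence, for $C\in\Psi_b^*$,
\begin{equation}\label{flat}
CT^\flat=(CT)^\flat,\qquad \lambda x^\mu T^\flat=(\zeta x^\mu Tx^{-\mu})^\flat,\qquad \partial_\lambda T^\flat=(\partial_\zeta T)^\flat x^\mu.
\end{equation}

The class $\Psi_c^{m,-k\mu,\mu}(M;\Lambda)$ of \cite{GL} uses the argument $\lambda\varrho^\mu$ instead, where $\varrho$ defines $\ff$. It contains $T^\flat$, because multiplying the argument by $(x'/\varrho)^\mu$ preserves $\cP^{m,k}$. Indeed, near the diagonal this factor is smooth and positive, and we reduce the resulting amplitude by (B1). Off the diagonal, differentiation costs only powers of $\varrho/x'$, and the kernel is flat at $\rb$.

\subsection*{Tempered and residual families}
On $M$ and on $Y^\wedge$ let $H^{s,r}$ be the space with norm $\|u\|_{s,r}=\|w^ru\|_{H_b^s}$. On $M$ it equals $H_b^s$ as a set. A family of operators is \emph{tempered} if, for some $m$, it is uniformly bounded $H^{s,r}\to H^{s-m,r-m}$ for all $s,r$. It is \emph{residual} if this holds for every $m$. The residual families form an ideal in the algebra of tempered ones, and both classes are closed under transposition. A residual family is \emph{conormal} if its iterated derivatives under $h\partial_h$ and $\partial_\theta$ are residual.

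\begin{lemma}\label{lem:map}
Operators in $\Psi^m$, and $T^\flat$ for $T\in\cP^{m,k}$, are uniformly bounded $H^{s,r}\to H^{s-m,r}$. The functions $X^c$, $c\ge0$, are tempered. If $S$ is a Schwartz function on $\Lambda$ with values in $\Psi^{-\infty}$, then $S^\flat$ is conormal residual.
\end{lemma}
\begin{proof}
Conjugation by $w^r$ multiplies a kernel by $(w/w')^r$, whose $b$-derivatives are $\lesssim(x/x'+x'/x)^{|r|}$. The fields $x'\partial_{x'}$, $h\partial_h$, and $\partial_\theta$ act on the argument $\lambda x'^\mu$ through $|\zeta|\partial_{|\zeta|}$ and $\partial_{\arg\zeta}$. Also $w'^\mu$ is comparable to $1+|\zeta|$, and $X^cw^{-c}$ has bounded $b$-derivatives. Now apply (B2).
\end{proof}

Let $\cT_\mu$ be the blow-up of $[0,h_0)_h\times\{\theta\}\times M_b^2$ along $\{h=0\}\times\ff$. The new face is $\ffi$, and the lift of $\{h=0\}$ is $\bi$. With $\varrho=x+x'$, the faces $\lb,\rb,\ff,\ffi,\bi$ have the defining functions
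\[ x/\varrho,\qquad x'/\varrho,\qquad \varrho/(\varrho+h),\qquad \varrho+h,\qquad h/(\varrho+h). \]
The class $\Psi_c^{-\infty,\mu,\cE}(M;\Lambda)$ consists of the conormal kernels on $\cT_\mu$ that are flat at $\bi$ and have expansions at $(\lb,\rb,\ff,\ffi)$ with index family $\cE$.

The $b$-vector fields of $\cT_\mu$ are spanned by $h\partial_h$, $\partial_\theta$, and those of the two factors $M$. By Sobolev embedding, the kernel of a conormal residual family is $O((ww')^{-N})$ for every $N$, with all $b$-derivatives. It is therefore conormal on $\cT_\mu$ and flat at $\bi$. The radial fields at $\lb$, $\rb$, $\ff$, and $\ffi$ are, respectively,
\[ V,\qquad V',\qquad \delta=V+V',\qquad D=\delta+h\partial_h. \]
In the collar, $\delta$ acts on operators as $[V,\cdot\,]$, and we define it globally in this way.

For a positive function $\rho$ we write $W\preceq\rho$ if, for some $N$,
\[ |\langle W\psi,\phi\rangle|\lesssim\rho(h,q,q')\,(ww')^N\|\phi\|_{H_b^N}\|\psi\|_{H_b^N} \]
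whenever $\phi$ and $\psi$ are supported in the unit balls about $q$ and $q'$ of a fixed $b$-metric. Such bounds are preserved by $V$ and $V'$. Tempered families are $\preceq1$.

\begin{lemma}\label{lem:weak}
Let $\rho$ be one of $x/x'$, $x'/x$, $X+X'$, $h$. If $G$ is conormal residual and $G\preceq\rho^c$ near the corresponding face $\lb,\rb,\ff,\ffi$, then near that face all $b$-derivatives of its kernel are $O(\rho^{c-\eps}(ww')^{-N})$, for every $\eps>0$ and $N$.
\end{lemma}
\begin{proof}
On a unit box in $(\log h,\theta,q,q')$ the functions $\rho,w,w'$ are constant up to bounded factors. Testing with cut-off exponentials bounds a negative Sobolev norm of the kernel in $(q,q')$ by $\rho^c(ww')^{N_0}$, for some $N_0$. All derivatives of the kernel are $O((ww')^{-\infty})$. Interpolate between these bounds with a small exponent on the second, first in $(q,q')$ and then in $(\log h,\theta)$.
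\end{proof}

\section{Parametrix and resolvent}\label{s4}

Let $A\in x^{-\mu}\Psi_b^\mu$. Put $P=Ax^\mu$, let $p$ be its principal symbol, and put $A_\wedge=P_\wedge x^{-\mu}$. The cone Sobolev space $\mathcal K^{s,\alpha}(Y^\wedge)$ agrees with $x^\alpha H_b^s$ near $x=0$ and with the ordinary Sobolev space of the cone near infinity.

\begin{definition}[\cite{Gi,GL}]
$A-\lambda$ is \emph{parameter-elliptic} on $\Lambda$ with respect to $\alpha$ if
\begin{enumerate}[(a)]
\item $p(\xi)\notin\Lambda$ for $\xi\ne0$;
\item for some $s$, $A_\wedge-\lambda:\mathcal K^{s,\alpha}\to\mathcal K^{s-\mu,\alpha-\mu}$ is invertible for all large $\lambda\in\Lambda$.
\end{enumerate}
\end{definition}

Let $\ord(z)\ge0$ be the order of the pole of $\hat P^{-1}$ at $z$, and let $\Gamma=\N_0+\mu\N_0$. Define
\[ E^\pm=\Big\{(z,k):\ k<\sum_{g\in\Gamma,\ \Re(z-g)>\pm(\alpha-\mu)}\ord\big(\pm(z-g)\big)\Big\}. \]

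\begin{theorem}\label{thm:res}
Let $A-\lambda$ be parameter-elliptic on $\Lambda$ with respect to $\alpha$. For large $\lambda\in\Lambda$ and all $s$, the operator $A-\lambda:x^\alpha H_b^s\to x^{\alpha-\mu}H_b^{s-\mu}$ is invertible, with inverse bounded uniformly in $\lambda$. Moreover,
\[ (A-\lambda)^{-1}\in x^\mu\Psi_c^{-\mu,-\mu,\mu}(M;\Lambda)+x^\mu\Psi_c^{-\infty,\mu,\cE}(M;\Lambda), \]
where $\cE=\big(E^+,\,E^-,\,\Gamma\ecup(E^++E^-),\,\N_0\big)$.
\end{theorem}

\begin{remark}\label{rem:index}
For $\mu\in\N$, the sets $E^\pm$ are the sets $\widehat E^\pm(\alpha)$ of \cite{GL}. They are contained in the sets $\widehat E^\pm\ecup\widehat E^\pm$ used there at $\lb$ and $\rb$. At $\ff$, that paper has $\N=\{1,2,\dots\}$ in place of $\Gamma=\N_0$. The exponent $0$ is needed. Indeed, $K=x^{-\mu}(A-\lambda)^{-1}$ restricts at $\ff$ to an inverse of $P_\wedge$. If $\hat P^{-1}$ has a pole, this inverse is not flat at both $\lb$ and $\rb$, so it cannot come from the first summand alone.

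For $\mu\notin\N$, the shifts by $\mu$, which are absent in \cite{GL}, are forced by the equation $PK=\lambda x^\mu K$ off the diagonal. If $x^z$ occurs in $K$ at $\lb$, then $x^{z+\mu}$ occurs in $PK$.
\end{remark}

Conjugation by $x^{\alpha-\mu}$ preserves $\cP^{m,k}$ and shifts the index sets at $\lb$ and $\rb$ by $\pm(\alpha-\mu)$. We therefore assume $\alpha=\mu$ from now on. Put
\[ L=(A-\lambda)x^\mu=P-\lambda x^\mu,\qquad L_\wedge=P_\wedge-\lambda x^\mu. \]

\subsection*{The parametrix}

\begin{proposition}\label{prop:par}
There is a $T\in\cP^{-\mu,1}$ such that $Q=T^\flat$ satisfies $LQ=I-S$ with $S$ conormal residual.
\end{proposition}
\begin{proof}
By \eqref{flat}, $LT^\flat=(\cL T)^\flat$, where $\cL T=PT-\zeta x^\mu Tx^{-\mu}$. The map $\cL:\cP^{m,1}\to\cP^{m+\mu,0}$ multiplies principal symbols by $p-\zeta$. By (a), division by $p-\zeta$ takes principal symbols of $\cP^{m+\mu,0}$ to those of $\cP^{m,1}$, since $\tau^{-1}(p-1/\tau)^{-1}=(\tau p-1)^{-1}$ is smooth at $\tau=0$. Iteration and asymptotic summation give $T_0\in\cP^{-\mu,1}$ with $S_0=I-\cL T_0\in\bigcap_m\cP^{m,0}$. Thus $S_0$ is smooth on $\Lambda\cup\{\infty\}$ with values in $\Psi^{-\infty}$.

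The equation
\[ \cL(\tau U)=\tau PU-x^\mu Ux^{-\mu}=S_0 \]
determines recursively the Taylor coefficients of $U$ at $\tau=0$, as elements of $\Psi^{-\infty}$. Borel's lemma gives a smooth $U$ with these coefficients, supported near $\tau=0$. For $T=T_0+\tau U$, the error $I-\cL T$ is a Schwartz function with values in $\Psi^{-\infty}$, and Lemma \ref{lem:map} applies.
\end{proof}

\subsection*{The uniform estimate}

\begin{proposition}\label{prop:inv}
For small $h$, $L:H_b^{s+\mu}\to H_b^s$ is invertible for all $s$. Its inverse $K$ satisfies $\|Kf\|_{s+\mu,r}\lesssim\|f\|_{s,r}$ for all $s,r$, and $G=K-Q$ is conormal residual.
\end{proposition}
\begin{proof}
Write $\|\cdot\|_N=\|\cdot\|_{N,N}$. For large $N$, the two spaces between which $L_\wedge$ is invertible by (b) contain $H^{N,N}(Y^\wedge)$ and are contained in $H^{-N,-N}(Y^\wedge)$. So $L_\wedge^{-1}$ is bounded $H^{N,N}\to H^{-N,-N}$. The bound is uniform in $\theta$ by continuity, and in $h$ by dilation. Hence
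\begin{equation}\label{model}
\|v\|_{-N}\lesssim\|L_\wedge v\|_N\quad\text{for }v\in\textstyle\bigcap_{s,r}H^{s,r}(Y^\wedge).
\end{equation}
By duality the same estimate holds for $L_\wedge^t$. Only (a) and \eqref{model} are used below, so everything applies to $L^t$ as well.

Transposing the parametrix of $L^t$ gives a tempered $Q_1$ with $Q_1L=I-S_1$ and $S_1$ residual. Then $Q-Q_1=S_1Q-Q_1S$ is residual, and hence so is $S_2=I-QL$. Note that $LS_2=SL$.

Let $u\in H_b^{s+\mu}$, $f=Lu$, and $v=S_2u=u-Qf$. Then
\begin{equation}\label{v}
Lv=Sf,\qquad v=S_2Qf+S_2v.
\end{equation}
By (B3), $L_\wedge\chi-\chi L=(1-\chi^2)P_\wedge\chi-\chi xC'$ with $C'\in\Psi^\mu_b$. Both this operator and $1-\chi$ contain a factor $x=hX$. With $N'=N+\mu+1$, we obtain from \eqref{model} and \eqref{v}
\[ \|v\|_{-N}\lesssim\|Sf\|_N+h\|v\|_{N'}\lesssim\|Sf\|_N+\|S_2Qf\|_{N'}+h\|v\|_{-N}. \]
The constants here do not depend on $s$ or $r$. For small $h$ the last term can be absorbed, and so $\|v\|_{-N}\lesssim\|f\|_{s,r}$. Since $u=Qf+S_2Qf+S_2v$, Lemma \ref{lem:map} gives $\|u\|_{s+\mu,r}\lesssim\|f\|_{s,r}$.

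Thus $L$ is injective with closed range for every $s$. The same holds for $L^t$, so $L$ is invertible. Finally, $G=KS$, and the derivatives of $K$ are tempered because $\lambda\partial_\lambda K=K\lambda x^\mu K$.
\end{proof}

Since $(A-\lambda)^{-1}=x^\mu Q+x^\mu G$, only the expansions of $G$ remain to be proved. By (B5), $P$ is a compact perturbation of $L$. Hence by (B4), $\hat P^{-1}$ has no pole on $\Re z=0$.

\subsection*{Boundary regularity}
Let $\cH$ be the space of families of distributions on $M$ that are bounded in some $H^{s,r}$. A family may depend on parameters other than $\lambda$, and all bounds are uniform in these. For $b\in\R$, the space $X^b\cH$ is preserved by $\Psi_b^*$ and decreases as $b$ grows.

Write $E=E^+$, and define $F$ like $E$ but with the term $g=0$ omitted from the sum. Then
\begin{equation}\label{EF}
E+g\subset F\subset E\quad(0\ne g\in\Gamma),\qquad
\frac{\Pi_c^E(z)}{\Pi_c^F(z)}=\prod_{0<\Re z_0\le c}(z-z_0)^{\ord(z_0)}.
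\end{equation}
For $c\ge0$ put
\[ \cH^E_c=\{u\in\cH:\ \Pi_b^E(V)u\in X^b\cH\text{ for all }b\le c\}, \]
and define $\cH^F_c$ likewise. We have $X^c\cH\subset\cH_c^F\subset\cH_c^E$ and $\cH_0^E=\cH$.

\begin{lemma}\label{lem:reg}
Let $C\in\Psi_b^*$ and $g\in\Gamma$.
\begin{enumerate}[\upshape(i)]
\item $X^gC$ maps $\cH_c^E$ into $\cH^E_{c+g}$, and into $\cH^F_{c+g}$ if $g>0$.
\item $K$ maps $\cH_c^F$ into $\cH^E_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u\in\cH^E_c$ and $b\le c+g$. Put $\Pi=\Pi_b^F$ if $g>0$, and $\Pi=\Pi_b^E$ if $g=0$. Expand $C$ by (B3) with $J\ge b$. The remainder contributes an element of $X^b\cH$. For the other terms, $x^j=h^jX^j$, and modulo $X^b\cH$ we have
\[ \Pi(V)X^{g+j}\chi C_j\chi u=X^{g+j}\chi C_j\chi\,\Pi(V+g+j)u. \]
By \eqref{EF}, $\Pi(t+g+j)$ is divisible by $\Pi^E_{b-g-j}(t)$. So the right side lies in $X^b\cH$.

(ii) Let $u\in K\cH^F_c\subset\cH$. Since $u-\chi(X)u$ lies in every $X^b\cH$, we may replace $u$ by $v=\chi(X)u$, and still $Lv\in\cH_c^F$. It suffices to show that $v\in\cH^E_b$ implies $v\in\cH^E_{b'}$, where $b'=\min(c,b+1,b+\mu)$. By (B3) and (i),
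\[ \chi P_\wedge v=Lv+\lambda x^\mu v-xC'v\in\cH^F_{b'}. \]
Hence, for $0\le e\le b'$, the family $f=\Pi_e^F(V)P_\wedge v$ is bounded in $H_b^s\cap X^eH_b^s$ on $Y^\wedge$ for some $s$. Take Mellin transforms, $\tilde v(z)=\int X^{-z}v\,dX/X$. On $\Re z=0$,
\[ \Pi_e^E(z)\tilde v(z)=\frac{\Pi_e^E(z)}{\Pi_e^F(z)}\,\hat P(z)^{-1}\tilde f(z). \]
By \eqref{EF} and (B4), the factor in front of $\tilde f$ is holomorphic and polynomially bounded on the closed strip $0\le\Re z\le e$. Moving the contour to $\Re z=e$ gives $\Pi_e^E(V)v\in X^e\cH$.
\end{proof}

\subsection*{Expansions of the kernel}
The case $C=I$, $l=0$ of the next proposition completes the proof of Theorem \ref{thm:res}. The general case is used in Section \ref{s5}.

\begin{proposition}\label{prop:phg}
For $C\in\Psi_b^*$ and $l\in\N_0$, the family $G_l=C\lambda^l\partial_\lambda^lG$ belongs to $\Psi_c^{-\infty,\mu,\cE_l}(M;\Lambda)$, where
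\[ \cE_l=\big(E^+,\,E^-,\,(l\mu+\Gamma)\ecup(E^++E^-),\,\N_0\big). \]
\end{proposition}
\begin{proof}
The family $G_l$ is conormal residual. It equals $K_l-Q_l$, where
\[ K_l=l!\,C(K\lambda x^\mu)^lK,\qquad Q_l=U^\flat,\qquad U=\zeta^l\partial_\zeta^lCT. \]
By Lemmas \ref{lem:ode} and \ref{lem:weak}, it suffices to show at each face that the appropriate polynomials in the radial field take both $K_l$ and $Q_l$ to families that are $\preceq\rho^c$, with $c$ arbitrarily large.

{\sc Step 1: Words.}
A \emph{letter} of degree $(j,k)\in\N_0^2$ is an element of $x^j(\lambda x^\mu)^k\Psi_b^*$. Its \emph{weight} is $j+k\mu$. It is thus a scalar of modulus $h^j$ times an element of $X^{j+k\mu}\Psi_b^*$. A \emph{word} is a product
\[ W=C_0KC_1K\cdots KC_d,\qquad d\ge1, \]
of letters and factors $K$, in which $C_1,\dots,C_{d-1}$ have positive weight. Degrees and weights add. For example, $K_l$ is a word of degree $(0,l)$.

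Let $C_*$ be a letter of degree $(j,k)$. By (B3), $(\delta-j-k\mu)C_*=(D-j)C_*$ is a letter of degree $(j+1,k)$. Also, $\delta L$ is a sum of letters of degrees $(1,0)$ and $(0,1)$, and $DL$ is a sum of letters of degrees $(1,0)$ and $(1,1)$. Now $\delta$ and $D$ are derivations, so $\delta K=-K(\delta L)K$ and $DK=-K(DL)K$. For a word $W$ of degree $(j,k)$ we conclude:
\begin{equation}\label{ladder}
\begin{aligned}
&(D-j)W&&\text{is a sum of words of degrees }(j+1,k),\ (j+1,k+1),\\
&(\delta-j-k\mu)W&&\text{is a sum of words of degrees }(j+1,k),\ (j,k+1).
\end{aligned}
\end{equation}

{\sc Step 2: The face $\ffi$.}
By \eqref{ladder}, $\prod_{j<J}(D-j)K_l$ is a sum of words of degrees $(J,k)$. Each is $h^J$ times a tempered family, and hence is $\preceq h^J$.

In the collar, regard the kernel of $U$ as depending on $(\zeta,x',x/x',y,y')$. Then $D$ acts as $x'\partial_{x'}$, and
\[ \prod_{j<J}(D-j)Q_l=(x'^J\partial_{x'}^JU)^\flat\preceq h^J, \]
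because $x'\le hw'$.

{\sc Step 3: The faces $\lb$ and $\rb$.}
The kernel of $Q_l$ is flat at these faces, uniformly in $\lambda$. By Lemma \ref{lem:reg}, a word $W$ of weight $g$ maps $X^c\cH$ into $\cH^E_{c+g}$ for all $c\ge0$. Test functions $\psi$ of unit $L^2_b$ norm supported near a variable point $q'$ form a family in $\cH$, and $X(q')^c\psi$ is a family in $X^c\cH$. Therefore
\begin{equation}\label{lb}
\Pi_c^{E^+}(V)W\preceq(x/x')^c,\qquad\text{and}\qquad\Pi_c^{E^+}(V)W\preceq X^c\ \text{ if }g\ge c.
\end{equation}
The transpose of $W$ is a word for $P^t$, whose indicial family is $\hat P(-z)^t$. Hence
\begin{equation}\label{rb}
\Pi_c^{E^-}(V')W\preceq(x'/x)^c,\qquad\text{and}\qquad\Pi_c^{E^-}(V')W\preceq X'^c\ \text{ if }g\ge c.
\end{equation}
The first bounds in \eqref{lb} and \eqref{rb}, with $W=K_l$, settle $\lb$ and $\rb$.

{\sc Step 4: The face $\ff$.}
Apply the factors $\delta-g$ of $\Pi_c^{l\mu+\Gamma}(\delta)$ to $K_l$ in increasing order of $g$. By \eqref{ladder}, the factor $\delta-g$ raises the weight of the words of weight $g$ and lowers no weight. The result is a sum of words $W$ of weight greater than $c$. Since $\delta=V+V'$ near $\ff$, Lemma \ref{lem:sum} and the second bounds in \eqref{lb} and \eqref{rb} give
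\[ \Pi_{2c}^{E^++E^-}(\delta)W\preceq(X+X')^c. \]

Near $\ff$ the argument $\zeta$ of $U$ is bounded, and $\delta$ acts as $x'\partial_{x'}+\mu|\zeta|\partial_{|\zeta|}$. The Taylor series of $U$ in $(x',|\zeta|)$ consists of monomials $x'^j|\zeta|^k$ with $k\ge l$. Such a monomial is an eigenfunction of $\delta$ with eigenvalue $j+k\mu$, and is at most $X'^{j+k\mu}$. By Taylor's formula, $\Pi_c^{l\mu+\Gamma}(\delta)Q_l\preceq X'^c$. Applying $\Pi_{2c}^{E^++E^-}(\delta)$ preserves this bound.
\end{proof}

\section{Trace expansions}\label{s5}

Let $B\in x^{-\beta}\Psi_b^{\mu'}$ with $\beta,\mu'\in\R$. As in \cite{GL}, $\Tr B(A-\lambda)^{-N}$ is the integral of the kernel over the diagonal. Its \emph{finite part} is the constant term in the expansion of the integral over $x>\eps$ as $\eps\to0$. Let $\nu\in(0,\infty]$ be the infimum of the real parts of the exponents in $E^++E^-$.

\begin{theorem}\label{thm:trace}
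Let $A$ be as in Theorem \ref{thm:res}, and let $N\mu>\max(n,n+\mu',\beta)$. Then
\[ B(A-\lambda)^{-N}:x^{\alpha-\mu}H_b^s\to x^{\alpha-\mu-\beta}H_b^{s-\mu'} \]
is of trace class for every $s$. The diagonal integral converges if $\beta<\mu+\nu$. Whenever it converges for large $\lambda$, we have, as $|\lambda|\to\infty$ in $\Lambda$,
\begin{multline}\label{exp}
\Tr B(A-\lambda)^{-N}\sim\sum_{k\ge0}\big(a_k+b_k\log\lambda+c_k(\log\lambda)^2\big)\lambda^{(\mu'+n-k)/\mu-N}\\
+\sum_{k\ge0}\big(d_k+e_k\log\lambda\big)\lambda^{(\beta-k)/\mu-N}+\sum_{k\ge0}f_k\lambda^{-k-N}.
\end{multline}
Here $b_k=0$ unless $k-\mu'-n\in(\N_0-\beta)\cup\mu\N_0$; $c_k=0$ unless $k-\mu'-n\in(\N_0-\beta)\cap\mu\N_0$; and $e_k=0$ unless $k-\beta\in\mu\N_0$.

If the integral diverges, its finite part satisfies \eqref{exp}, provided that $\beta-\mu$ is not an exponent of $E^++E^-$.
\end{theorem}
\begin{proof}
Conjugation does not change the kernel on the diagonal, so we keep $\alpha=\mu$. The operator $(A-\lambda)^{-N}$ maps $H_b^s$ into $x^\mu H_b^{s+N\mu}$, and the first assertion follows from (B5). For $\beta<\mu$ the same argument shows that $B(A-\lambda)^{-N}$ is of trace class on $H_b^s$, so that the diagonal integral is an operator trace.

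Put $l=N-1$ and $C=x^{\beta-\mu}Bx^\mu\in\Psi_b^{\mu'}$. Since $l!\,(A-\lambda)^{-N}=\partial_\lambda^l(A-\lambda)^{-1}$, \eqref{flat} gives
\[ l!\,B(A-\lambda)^{-N}=x^{\mu-\beta}\lambda^{-l}G_l+x^{\mu-\beta}(\partial_\zeta^lCT)^\flat x^{l\mu}. \]
Write $\kappa=N\mu-\beta>0$ and $m=\mu'-N\mu<-n$.

{\sc Step 1: The residual term.}
Since $G_l$ is flat at $\bi$, we may multiply it by $\chi$ at the cost of $O(h^\infty)$. After integration over $Y$, its contribution is
\[ e^{-il\theta}h^\kappa\int_0^\infty X^{\mu-\beta}g(h,\theta,X)\,\frac{dX}X. \]
By Proposition \ref{prop:phg}, $g$ is smooth in $h\ge0$ and rapidly decreasing as $X\to\infty$, and it has a joint expansion at $X=0$. Thus
\[ X^{\mu-\beta}g=\chi(X)\sum_{\Re z\le0}g_{zk}(h,\theta)X^z(\log X)^k+g_1, \]
where the $g_{zk}$ and the integral of $g_1$ are smooth in $h\ge0$. Since $\kappa>0$, each $z$ in the sum is an exponent of $\mu-\beta+E^++E^-$.

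The sum is empty if $\beta<\mu+\nu$, and it vanishes whenever the integral converges. Otherwise, a term with $z\ne0$ contributes a constant multiple of $g_{zk}$ to the finite part. In each case covered by the theorem, we obtain an expansion in $h$ with index set $\kappa+\N_0$.

{\sc Step 2: The symbolic term.}
Since $\partial_\zeta^lCT\in\cP^{m,N}$, a partition of unity reduces this term to absolutely convergent integrals
\[ I[a]=\iiint x^\kappa a(x,y,\xi,\lambda x^\mu)\,d\xi\,dy\,\frac{dx}x, \]
where $a$ is a local symbol of class $\cP^{m,N}$ with compact support in the base variables. Consider a boundary patch. With $\Theta=|\zeta|\partial_{|\zeta|}$ we have $h\partial_hI[a]=-\mu I[\Theta a]$. Integration by parts in $\xi$ and in $x$ gives the first two of the identities
\begin{equation}\label{three}
\begin{aligned}
(h\partial_h+m+n-j)I[a]&=-I[(\mu\Theta+\xi\cdot\partial_\xi-m+j)a],\\
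(h\partial_h-\kappa-j)I[a]&=I[(x\partial_x-j)a],\\
(h\partial_h-N\mu-j\mu)I[a]&=-\mu I[(\Theta+N+j)a].
\end{aligned}
\end{equation}

Apply all these factors for $0\le j<J$. Those in the first line annihilate the first $J$ homogeneous terms of $a$, and leave a symbol of type $(m-J,N)$. Those in the second line multiply to $x^J\partial_x^J$. Those in the third line take $\tau^N\tilde a$ to a constant multiple of $\tau^N|\tau|^J\partial_{|\tau|}^J\tilde a$, where $\tau=1/\zeta$. By \eqref{type}, the result is $I[a_J]$ with
\[ |a_J|\lesssim x^J\langle\xi\rangle^{m-J}\min\big(1,\langle\xi\rangle^\mu/|\zeta|\big)^{N+J}. \]
Put $c=J\min(1,\mu)$. Since $|\zeta|=(x/h)^\mu$, the last factor is at most $(h\langle\xi\rangle/x)^c$. Therefore $|a_J|\lesssim h^c\langle\xi\rangle^m$, and $I[a_J]=O(h^c)$. The same bound holds for the derivatives under $h\partial_h$ and $\partial_\theta$, which preserve the class of $a$. In an interior patch $x$ is bounded below, so the estimate holds without the second line of \eqref{three}.

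By Lemma \ref{lem:ode}, $I[a]$ has an expansion in $h$ with index set
\begin{equation}\label{final}
(N\mu-\mu'-n+\N_0)\ecup(N\mu-\beta+\N_0)\ecup(N\mu+\mu\N_0).
\end{equation}

{\sc Step 3: Conclusion.}
The whole trace now has an expansion with index set \eqref{final}, which may be differentiated term by term. Rewrite it in the functions $\lambda^z(\log\lambda)^k$, with coefficients depending on $\theta$. The kernel is holomorphic in $\lambda$, so the trace is annihilated by $\partial_\theta+(i/\mu)h\partial_h$. Hence the coefficients are constant. In \eqref{final}, a logarithm occurs only where two of the three progressions meet, and its square only where all three meet. This gives \eqref{exp} with the stated restrictions on $b_k$, $c_k$, and $e_k$.
\end{proof}

For $\beta<\mu$, the proof uses only the expansion of $G_l$ at $\ffi$. In that case Lemmas \ref{lem:sum} and \ref{lem:reg}, and Steps 3 and 4 of Proposition \ref{prop:phg}, are not needed.

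\begin{remark}\label{rem:beta}
Theorem 5.4 of \cite{GL} is stated for all $\beta$, whereas the earlier paper \cite{GL0} assumes $\beta<\mu$. Some restriction is necessary. On $M=[0,1]$, let $\Delta_b\ge0$ be the Laplacian of a metric equal to $dx^2/x^2$ near the endpoints, and let
\[ A=x^{-1}(\Delta_b+a^2)x^{-1},\qquad a>1. \]
Near the endpoints, $A$ is unitarily equivalent to the Bessel operator $-\partial_x^2+(a^2-\frac14)x^{-2}$. It is positive and selfadjoint on $L^2_b$, and $A-\lambda$ is parameter-elliptic with respect to $\alpha=2$ on every closed sector that meets $[0,\infty)$ only at $0$.

Each eigenfunction is asymptotic to a nonzero multiple of $x^{1+a}$. So for $\lambda<0$ the kernel of $(A-\lambda)^{-N}$ on the diagonal is at least a positive multiple of $x^{2+2a}$ near the boundary. Hence $\Tr x^{-\beta}(A-\lambda)^{-N}=\infty$ for every $N$ as soon as $\beta\ge2+2a=\mu+\nu$.
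\end{remark}

\begin{thebibliography}{99}
\bibitem{Be} R.~Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. \textbf{44} (1977), 45--57.
\bibitem{BS} J.~Br\"uning and R.~Seeley, \emph{The resolvent expansion for second order regular singular operators}, J. Funct. Anal. \textbf{73} (1987), 369--429.
\bibitem{Ch} J.~Cheeger, \emph{On the spectral geometry of spaces with cone-like singularities}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 2103--2106.
\bibitem{Gi} J.~B.~Gil, \emph{Full asymptotic expansion of the heat trace for non-self-adjoint elliptic cone operators}, Math. Nachr. \textbf{250} (2003), 25--57.
\bibitem{GKM} J.~B.~Gil, T.~Krainer, and G.~A.~Mendoza, \emph{Resolvents of elliptic cone operators}, J. Funct. Anal. \textbf{241} (2006), 1--55.
\bibitem{GL0} J.~B.~Gil and P.~A.~Loya, \emph{On the noncommutative residue and the heat trace expansion on conic manifolds}, arXiv:math/0109154.
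\bibitem{GL} J.~B.~Gil and P.~A.~Loya, \emph{Resolvents of cone pseudodifferential operators, asymptotic expansions and applications}, arXiv:math/0604338.
\bibitem{GS} G.~Grubb and R.~Seeley, \emph{Weakly parametric pseudodifferential operators and Atiyah--Patodi--Singer boundary problems}, Invent. Math. \textbf{121} (1995), 481--529.
\bibitem{Hig} N.~Higson, \emph{Meromorphic continuation of zeta functions associated to elliptic operators}, Contemp. Math. \textbf{365} (2004), 129--142.
\bibitem{Hi1} P.~Hintz, \emph{Resolvents and complex powers of semiclassical cone operators}, arXiv:2010.01593.
\bibitem{Hi2} P.~Hintz, \emph{Semiclassical propagation through cone points}, arXiv:2101.01008.
\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{Le} M.~Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods}, Teubner, 1997.
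\bibitem{Lo} P.~Loya, \emph{On the resolvent of differential operators on conic manifolds}, Comm. Anal. Geom. \textbf{10} (2002), 877--934.
\bibitem{Me1} R.~B.~Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992), no.~3, 51--61.
\bibitem{Me2} R.~B.~Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.
\bibitem{Se} J.~Seiler, \emph{Parametric pseudodifferential operators with point-singularity in the covariable}, arXiv:1812.07251.
\end{thebibliography}

\end{document}
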